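\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[top=1.3in,bottom=1.4in,left=1.3in,right=1.3in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Fix}{\mathsf{Fix}}
\DeclareMathOperator{\Diff}{\mathsf{Diff}}
\DeclareMathOperator{\Homeo}{\mathsf{Homeo}}
\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1}}

\title[Actions of diffeomorphism groups on 1-manifolds]
{A short proof that actions of diffeomorphism groups on 1-manifolds are standard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen and Mann classified the actions of $\Diff^r_c(M)$ by homeomorphisms of the line and the circle, for $r \neq \dim(M)+1$. We give a short proof of their theorem, using only fragmentation, perfectness and elementary topology. It includes a one-paragraph proof that $\Diff^r_c(M)$ has no proper subgroup of countable index.
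\end{abstract}

\maketitle

\section{Introduction}

For a manifold $M$ and $0 \leq r \leq \infty$, write $\Diff^r_c(M)$ for the group of $C^r$ diffeomorphisms joined to the identity by a compactly supported isotopy. Manifolds are second countable and have no boundary. The purpose of this note is to give a simple proof of the following theorem, in which $\rho$ need not be continuous.

\begin{theorem}[Chen--Mann \cite{CM}]\label{main}
Suppose that $M$ is connected, $r \neq \dim(M)+1$, and $N$ is the line or the circle. If $\rho: \Diff^r_c(M) \to \Homeo(N)$ is a nontrivial homomorphism, then $\dim(M)=1$. Moreover, the complement of the global fixed set of $\rho$ is the disjoint union of the images of countably many embeddings $\phi_i: M \to N$, and $\rho(g)\circ \phi_i = \phi_i \circ g$ for all $g$ and $i$.
\end{theorem}

The theorem settled a conjecture of Matsumoto \cite[Conjecture 1.3]{Matsumoto}. Earlier results are due to Mann \cite{Mann} and Matsumoto \cite{Matsumoto} for actions by diffeomorphisms, and to Militon \cite{Militon} for $r=0$. Brum, Matte Bon, Rivas and Triestino \cite{BMRT} later recovered the case $M=N=\R$ from their theory of locally moving groups.

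We rely on two classical facts, both of which are also used in \cite{CM}. For an open set $U \subset M$, we regard $G_U = \Diff^r_c(U)$ as a subgroup of $G = \Diff^r_c(M)$.

\begin{itemize}
\item \emph{Fragmentation} (\cite{Banyaga}, and \cite{EK} for $r=0$). If $U$ is a union of open sets $U_i$, then the groups $G_{U_i}$ generate $G_U$.
\item \emph{Perfectness} (\cite{Anderson, Mather, Thurston}). If $r \neq \dim(M)+1$, then every $G_U$ equals its commutator subgroup.
\end{itemize}

\noindent Like Chen and Mann, we begin by ruling out actions on countable sets.

\begin{theorem}[The small index property \cite{CM}]\label{smallindex}
Let $r \neq \dim(M)+1$ and let $U \subset M$ be open. Then every action of $G_U$ on a countable set is trivial.
\end{theorem}

The proof in \cite{CM} comes from the theory of automatic continuity. It runs a diagonal argument with infinite products of diffeomorphisms twice, then takes commutators, and ends with a transitivity argument using a flow. We observe that one flow and the pigeonhole principle suffice. The algebra involved is a form of Higman's displacement trick for normal subgroups \cite{Higman}; see \cite{LBMB} for a different extension of that trick to subgroups that are not normal.

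To deduce Theorem \ref{main}, Chen and Mann attach a set $S_x \subset N$ to each $x\in M$, show that it is closed and nonempty, select a point from it locally, prove that the selection is continuous, and extend it. We construct a map in the opposite direction, $\pi: N \to M$, whose fibers are their sets $S_x$. It is globally defined and continuous from the outset, and the order of the line shows that it is a covering. H\"older's theorem and invariance of domain, both used in \cite{CM}, are not needed. From that paper we keep Corollary \ref{cor:open}, the statement of Lemma \ref{lem:disjoint}, the remark that fibers have empty interior, and the final use of rotations. All of these are proved below.

\section{Proof of the small index property}

Let $n = \dim(M)$. We assume $n \geq 1$, since otherwise $G$ is trivial. A \emph{ball} is an open subset of $M$ that is $C^r$ diffeomorphic to $\R^n$.

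\begin{proof}[Proof of Theorem \ref{smallindex}]
By fragmentation we may take $U$ to be a ball. Let $G_U$ act on a countable set $X$. By perfectness, it is enough to show that $ab\cdot p = ba\cdot p$ for all $a,b \in G_U$ and $p \in X$.

Identify $U$ with $\R^n$ so that $a$ and $b$ are supported in the unit disc $D$. Let $f_t \in G_U$ be the flow of $\chi\, \partial/\partial x_1$, where $\chi \geq 0$ is smooth, compactly supported, and equal to $1$ on the disc of radius $4$. Then $f_t(D) \cap D = \emptyset$ for all $t \geq 3$. Since $X^4$ is countable, two different times of the flow send the quadruple
\[ (p,\ a\cdot p,\ b\cdot p,\ ba\cdot p) \]
to the same place. Hence some $f=f_t$ with $t>0$ fixes all four points, and after passing to a power we have $t \geq 3$. Now $fbf^{-1}$ is supported in $f(D)$, so it commutes with $a$, and
\[ ab\cdot p = a\,(fbf^{-1})\cdot p = (fbf^{-1})\,a\cdot p = ba\cdot p. \qedhere \]
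\end{proof}

\begin{corollary}\label{cor:open}
Let $r \neq n+1$, and let $G_U$ act by homeomorphisms on $N=\R$ or $S^1$. The action preserves orientation. It preserves each component of any invariant open set, and fixes the endpoints in $N$ of that component. If it has no global fixed point, then all its orbits are dense.
\end{corollary}

\begin{proof}
The orientations, the components and their endpoints form countable sets, to which Theorem \ref{smallindex} applies. If an orbit is not dense, then a component of the complement of its closure has an endpoint, and this is a global fixed point.
\end{proof}

\section{Proof of Theorem \ref{main}}

We write $g\cdot p$ for $\rho(g)(p)$. The nonempty open set $N - \Fix(\rho)$ has countably many components. Each is a line or a circle, and is invariant by Corollary \ref{cor:open}. Treating them one at a time, we may assume that \emph{$\rho$ has no global fixed point}. Our task is then to find an equivariant homeomorphism $\pi: N \to M$; the inverses of these maps, one for each component, are the embeddings $\phi_i$.

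For $U \subset M$ open, let $N_U$ be the open set of points of $N$ moved by some element of $G_U$. Our assumption, the identity $gG_Ug^{-1} = G_{g(U)}$, and fragmentation give, respectively,
\begin{equation}\label{rules}
N_M = N, \qquad g\cdot N_U = N_{g(U)}, \qquad N_{\bigcup_i U_i} = \bigcup_i N_{U_i}.
\end{equation}
Recall also that the orbits of $G_U$ in $U$ are the components of $U$, as one sees from flows supported in balls.

\begin{lemma}\label{lem:disjoint}
If $U$ and $V$ have disjoint closures, then $N_U \cap N_V = \emptyset$.
\end{lemma}

\begin{proof}
Suppose that $p \in N_U \cap N_V$, and let $I$ and $J$ be the components of $N_U$ and $N_V$ containing $p$. Put $U' = M - \overline{U}$ and $V' = M - \overline{V}$. The group $G_{U'}$ preserves $N_U$, so by Corollary \ref{cor:open} the endpoints of $I$ lie outside $N_{U'}$. Since $J \subset N_V \subset N_{U'}$ and $J$ is connected, we get $J \subset I$. By symmetry $I=J$, and an endpoint of this set would lie outside $N_{U'} \cup N_{V'} = N$. Thus $I=J=N$. By Corollary \ref{cor:open} again, both $G_U\cdot p$ and $G_V\cdot p$ are dense.

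The set $W = U' \cap V'$ is nonempty because $M$ is connected, and $G_U$, $G_V$, $G_W$ commute with one another. Given $a \in G_W$, choose $b_k \in G_U$ with $b_k\cdot p \to a\cdot p$. Applying elements of $G_V$, we find that $b_k\cdot q \to a\cdot q$ for all $q$ in the dense set $G_V\cdot p$. The same then holds for all $q \in N$, because these homeomorphisms preserve the linear or cyclic order. Each $\rho(b_k)$ commutes with $\rho(G_W)$, hence so does the pointwise limit $\rho(a)$. Therefore $\rho(G_W)$ is abelian, and by perfectness $N_W = \emptyset$. The translates of $W$ cover $M$, so \eqref{rules} gives $N = \emptyset$, which is absurd.
\end{proof}

\paragraph{Step 1: construction of $\pi$.}
Say that $p \in N$ \emph{lies over} $x \in M$ if $p \in N_V$ for every open neighborhood $V$ of $x$. Each $p \in N_U$ lies over some point of $U$: otherwise $U$ would be a union of open sets $V$ with $p \notin N_V$, contrary to \eqref{rules}. In particular, each $p \in N$ lies over some point $\pi(p)\in M$, which is unique by Lemma \ref{lem:disjoint}. It follows that
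\begin{equation}\label{preimage}
\pi^{-1}(U) = N_U \quad \text{for every open } U \subset M.
\end{equation}
So $\pi$ is continuous, and by \eqref{rules} it is equivariant: $\pi(g\cdot p) = g(\pi(p))$.

\paragraph{Step 2: $\pi$ is a covering map and $n=1$.}
Let $B \subset M$ be a ball and let $I$ be a component of $\pi^{-1}(B)$. The group $G_B$ preserves $I$ by Corollary \ref{cor:open} and is transitive on $B$, so $\pi(I)=B$. In particular $I$ is not compact. It is thus an open interval, on which $G_B$ acts by increasing maps.

Suppose that two points $p<q$ of $I$ have the same image $x$. By \eqref{preimage}, the group $G_{B-\{x\}}$ fixes $p$ and $q$. It therefore preserves the segment $[p,q] \subset I$ and the compact set $\pi([p,q]) \subset B$. Its orbits in $B - \{x\}$ are the components of $B-\{x\}$, and none of these lies in a compact subset of $B$. Hence $\pi([p,q]) = \{x\}$. So one fiber of $\pi$ has nonempty interior, and by equivariance they all do. This is impossible, since $M$ is uncountable and $N$ is separable.

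Thus $\pi: I \to B$ is a $G_B$-equivariant bijection, and consequently no element of $G_B$ exchanges two points of $B$. If $n\geq 2$, a half-turn cut off outside a disc does exchange two points. So $n=1$, and $\pi: I \to B$, being a continuous bijection between open intervals, is a homeomorphism. This shows that every ball is evenly covered.

\paragraph{Step 3: the covering has one sheet.}
We now know that $M$ is $\R$ or $\R/\Z$. In the first case $\pi$ is a homeomorphism, because $N$ is connected. In the second, we may identify $\pi$ with the projection $\R/k\Z \to \R/\Z$ for some integer $k \geq 0$. For $m \geq 1$, the rotation by $1/m$ acts on $N$ by one of its lifts, that is, by a translation by $1/m + j$ with $j \in \Z$. Its $m$th power is the identity, so $1+mj \in k\Z$. Taking $m=2$ shows that $k \neq 0$, and then taking $m=k$ shows that $k=1$. Hence $\pi$ is an equivariant homeomorphism, and Theorem \ref{main} follows. \qed

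\end{document}
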